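# Yang-Gaudin model: Luttinger liquid parameters from the equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polarized Yang-Gaudin gas is a two-component Luttinger liquid. Its universal thermodynamics, Wilson ratios and correlation exponents depend on two velocities and a dressed charge matrix, which thermodynamics and Galilean invariance alone do not fix. Starting from the Bethe ansatz integral equations, we prove that all of them are explicit algebraic functions of the derivatives of $\Psi=\int p\,d\mu$, where $p$ is the ground-state pressure. This holds for repulsion and attraction of any strength, throughout the partially polarized phase, and for any number of spin components. The function $\Psi$ obeys closed differential equations in which the coupling $c$ does not appear. For the unpolarized repulsive gas of density $n$, we prove the relation $v_c^2-v_s^2=(2c/\pi)\,d(nv_s)/dn$ between the charge and spin velocities. It gives two-sided bounds on $v_s$ and shows that the Wilson ratio increases strictly from 1 to 2. For the attractive gas we obtain the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) exponent from $\Psi$, and the quantum critical mass from the shape of the phase boundary.

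---

In 1963 Lieb and Liniger applied Bethe's hypothesis [1] to the one-dimensional Bose gas, and Lieb identified the slope of its excitation spectrum with the thermodynamic sound velocity [2]. Haldane later showed that Galilean invariance also fixes the correlation exponents [3]. For a one-component gas, the ground-state equation of state therefore contains all the Luttinger liquid parameters.

The spin-1/2 Fermi gas was solved by Yang and Gaudin in 1967 [4]. The solution was extended to more components [5] and to finite temperature [6]. At finite polarization the gas has two gapless modes, each carrying both spin and charge. They are described by six numbers: two velocities and a $2\times2$ dressed charge matrix [7]. The compressibility matrix gives three relations among these numbers and Galilean invariance gives two. The remaining one, which may be taken to be the spin Drude weight, has required a separate calculation.

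Guan and Lin [8] review how these numbers control spin-charge separation [9], the Wilson ratios [10] and FFLO pairing [11]. There they are obtained by expansions in limiting regimes or numerically. Recent work has developed the bosonization of the polarized attractive gas [12]. It has also related elements of the Drude matrix to thermodynamic functions and studied the spin Drude weight from the Bethe ansatz equations [13]. In the related Bose-Fermi mixture, the velocities have been expressed through ground-state energies along one special line, where the nested equations decouple [14]. For a single Fermi sea, many exact relations follow from varying the Fermi point [15–17].

We apply this method of variation to several coupled seas, and find that the missing information lies in the third derivatives of the integrated pressure. Our inputs are the standard integral equations of the model and the standard formulas that express low-energy observables through their solutions. We state these inputs but do not rederive them from the Hamiltonian.

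Section I presents the equations and their basic properties. Section II contains the general result. Section III treats spin-charge separation for repulsion, and Section IV treats FFLO pairing and quantum criticality for attraction. Section V gives a conclusion and outlook.

## I. The Yang-Gaudin Model

With $\hbar=2m=k_B=1$, the Hamiltonian is

$$
\mathcal H=-\sum_j\partial_{x_j}^2+2c\sum_{j<l}\delta(x_j-x_l),\qquad c\neq0. \tag{1}
$$

We allow $w\ge2$ spin states, with densities $n_i$ and chemical potentials $\mu_1>\dots>\mu_w$. We write $n=\sum_i n_i$, $\gamma=c/n$ and $\partial_\mu=\sum_i\partial/\partial\mu_i$. The Yang-Gaudin model is the case $w=2$, with $\mu_{1,2}=\mu\pm H/2$ and magnetization $M=(n_1-n_2)/2$.

At zero temperature the dressed energies $\varepsilon=(\varepsilon_1,\dots,\varepsilon_w)$ and the pressure satisfy [6,8]

$$
\varepsilon=\varepsilon^0+K*\varepsilon^-,\qquad p=-\frac1{2\pi}\sum_a b_a\int\varepsilon_a^-\,dk, \tag{2}
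$$

where $\varepsilon_a^-=\min(\varepsilon_a,0)$ and $K=1-A$. Let $q=e^{-|c\omega|/2}$, so that $q^\ell$ is the Fourier transform of

$$
a_\ell(k)=\frac1{2\pi}\frac{\ell|c|}{(\ell c/2)^2+k^2}.
$$

With $B_{ab}=\delta_{ab}-q\,\delta_{a+1,b}$, the data in (2) are as follows.

- For $c>0$: $\hat A=B^TB$, $b_a=\delta_{a1}$, $\varepsilon_1^0=k^2-\mu_1$, and $\varepsilon^0_a=\mu_{a-1}-\mu_a$ for $a\ge2$.
- For $c<0$: $\hat A=(BB^T)^{-1}$, $b_a=a$, and $\varepsilon_a^0=ak^2-a(a^2-1)c^2/12-\sum_{i\le a}\mu_i$.

In both cases $K$ is a symmetric matrix of smooth even kernels. Since $\|B\|\le2$ and $\|B^{-1}\|\le w$, we have $A\ge w^{-2}$ on $L^2$. The constant vectors $b^{(i)}=-\partial\varepsilon^0/\partial\mu_i$ are linearly independent. Their sum is $b$, and $\partial_k\varepsilon^0=2kb$.

Equation (2) has a variational form. On nonnegative $f\in L^2$ put

$$
\mathcal Y[f]=\tfrac12(f,Af)+\sum_a\int\varepsilon_a^0f_a\,dk. \tag{3}
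$$

This is a zero-temperature version of the Yang-Yang functional of Ref. [18]. It is strictly convex, coercive and lower semicontinuous, so it has a unique minimizer. The minimizer is characterized by $f\ge0$, $\varepsilon^0+Af\ge0$ and $f_a(\varepsilon^0+Af)_a=0$. These conditions are exactly (2), with $f=-\varepsilon^-$.

The partially polarized phase $\Omega$ is the set of chemical potentials at which every $\varepsilon_a$ is negative precisely on a Fermi sea $(-Q_a,Q_a)$, with $0<Q_a<\infty$. For $w=2$ and $c<0$ this is the FFLO phase.

Let $\mathcal P$ restrict each component to its sea. We define the dressing and a symmetric pairing by

$$
g^{\rm dr}=g+K*\mathcal Pg^{\rm dr},\qquad \langle g,h\rangle=\sum_a\int_{-Q_a}^{Q_a}g_ah_a^{\rm dr}\,dk. \tag{4}
$$

In $\Omega$ we have $\varepsilon=(\varepsilon^0)^{\rm dr}$, and the root densities are $\rho=b^{\rm dr}/2\pi$. The dressed charges and the velocities are

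$$
Z_{ai}=(b^{(i)})^{\rm dr}_a(Q_a),\qquad z_a=\sum_iZ_{ai}=2\pi\rho_a(Q_a),\qquad v_a=\frac{\varepsilon_a'(Q_a)}{z_a}. \tag{5}
$$

An operator that changes the particle numbers by $\Delta N_i$ and carries momentum $2\pi\sum_i d_in_i$ has conformal dimensions [7]

$$
2\Delta_a^\pm=\big[(Zd)_a\pm\tfrac12\big((Z^T)^{-1}\Delta N\big)_a\big]^2. \tag{6}
$$

Boundary twists $\phi_i$ on a ring of length $L$ cost an energy $\phi^TD\phi/2L$. The Drude matrix $D$ and the low-temperature pressure are [7,8]

$$
D_{ij}=\frac1\pi\sum_av_aZ_{ai}Z_{aj},\qquad p(T)-p\simeq\frac{\pi T^2}{6}\sum_a\frac1{v_a}. \tag{7}
$$

We need four differentiation rules, whose one-sea forms are known [15–17]. Let $\mathcal R_{ab}(k,x)$ be the dressing of the $b$th column of $K(k-x)$. If an endpoint $x$ of sea $b$ moves outward by $dx$, then (4) gives

$$
\delta g_a^{\rm dr}(k)=\mathcal R_{ab}(k,x)\,g_b^{\rm dr}(x)\,dx, \tag{8}
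$$

$$
\delta\langle g,h\rangle=g_b^{\rm dr}(x)\,h_b^{\rm dr}(x)\,dx. \tag{9}
$$

To see (9), write the variation as $[g_b(x)+\langle g,K_{\cdot b}(\cdot-x)\rangle]\,h_b^{\rm dr}(x)\,dx$. By symmetry of the pairing, the bracket equals $g_b^{\rm dr}(x)$.

Translating all the seas is equivalent to translating the functions. Hence (8) and (9) imply

$$
(g^{\rm dr}_a)'(k)=(g')^{\rm dr}_a(k)-\sum_b\big[\mathcal R_{ab}(k,x)g_b^{\rm dr}(x)\big]_{x=-Q_b}^{x=Q_b}, \tag{10}
$$

$$
\langle g',h\rangle+\langle g,h'\rangle=\sum_a\big[g_a^{\rm dr}h_a^{\rm dr}\big]_{-Q_a}^{Q_a}. \tag{11}
$$

**Lemma.** For all $Q_a\in(0,\infty)$, the matrix $Z$ is invertible. Every component of $b^{\rm dr}$ and of $(2kb)^{\rm dr}$ is positive for $k>0$.

*Proof.* Suppose that $g$ is constant and that $g^{\rm dr}$ vanishes at all Fermi points. By (10), $g^{\rm dr}$ is constant, hence zero, and so $g=0$. Thus $Z$ is invertible.

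Let $\mathcal C$ be the cone of even, or the cone of odd, $L^2$ functions that are nonnegative for $k>0$. Inequalities below refer to $k>0$. Restriction to a symmetric set preserves $\mathcal C$. So does convolution with a positive, even, integrable kernel that decreases strictly in $|k|$, and it makes any nonzero element strictly positive. In the odd case this is because the kernel is larger at $k-k'$ than at $k+k'$. This applies to $a_1$, and to

$$
s(k)=\frac1{2|c|\cosh(\pi k/c)},\qquad R=a_1*s,\qquad \hat s=\frac q{1+q^2},\qquad \hat R=\frac{q^2}{1+q^2}\le\frac12 .
$$

First take $\hat A=B^TB$, and allow the seas to be any symmetric sets of positive measure. If $W=a_1*F-a_2*\mathcal PW$ with $F\in\mathcal C$, then

$$
W=s*F+R*(1-\mathcal P)W,
$$

and iteration gives $W\ge s*F$.

Split $\mathcal PA\mathcal P=\mathcal D-\mathcal N$ into its diagonal and off-diagonal blocks. The preceding step shows that $\mathcal D^{-1}\mathcal N$ preserves $\mathcal C^w$. Changing the sign of every second component turns $\mathcal D-\mathcal N$ into $\mathcal D+\mathcal N$. Both are therefore at least $w^{-2}$, so $\mathcal D^{-1}\mathcal N$ has spectral radius less than one.

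Let $g=(\varphi,0,\dots,0)$ with $\varphi\in\mathcal C$, and put $U=g^{\rm dr}$. The first block of $\mathcal D$ is the identity, so $\mathcal PU=\sum_j(\mathcal D^{-1}\mathcal N)^j\mathcal Pg$ lies in $\mathcal C^w$. It follows that

$$
U_1\ge\varphi,\qquad U_a\ge s*\mathcal PU_{a-1}\quad(a\ge2).
$$

Taking $\varphi=1$ or $2k$ on a large interval, and zero outside it, proves the lemma for $c>0$.

For $c<0$, write (4) as $(1-\mathcal P)U+A\mathcal PU=g$ and choose $g=A(0,\dots,0,\varphi)^T$. Then

$$
\mathcal PU+BB^T(1-\mathcal P)U=(0,\dots,0,\varphi)^T.
$$

After the order of the components is reversed, this is the previous problem on the complements of the seas. Take $\varphi=1$ or $2k$ for $|k|<\Lambda$, and zero otherwise. Then $U_a(k)$ is positive for large $\Lambda$ and is nondecreasing in $\Lambda$.

The entry $A_{aw}$ is a sum of $a$ terms, each a delta function or some $a_\ell$. Hence $g$ tends locally uniformly to $b$ or $2kb$ as $\Lambda\to\infty$, and $U$ tends to the corresponding dressed function. ∎

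If $(\varepsilon^0)^{\rm dr}$ vanishes at the Fermi points, then by (10) its derivative is $(2kb)^{\rm dr}$. By the lemma it is negative exactly on the seas, so it solves (2). The implicit function theorem now shows that $\Omega$ is open and that the $Q_a$ are smooth on it. Moreover $z_a>0$, $v_a>0$ and

$$
z_av_a\,dQ_a=\sum_iZ_{ai}\,d\mu_i. \tag{12}
$$

The terms (8) do not contribute to (12), because $\varepsilon_b(\pm Q_b)=0$.

## II. Universal Thermodynamics and Luttinger Parameters from the Pressure

Define

$$
\Psi(\mu_1,\dots,\mu_w)=\int_{-\infty}^0p(\mu_1+y,\dots,\mu_w+y)\,dy. \tag{13}
$$

The path starts in the vacuum and may cross other phases. Subscripts $i,j,l$ on $\Psi$ denote derivatives with respect to the chemical potentials. Let $\chi_{ij}=\partial^2p/\partial\mu_i\partial\mu_j$ and $\mathbf n=(n_1,\dots,n_w)^T$. Let $\Psi^{(l)}$ be the matrix with entries $\Psi_{ijl}$.

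**Theorem 1.** For every $c\ne0$, throughout $\Omega$,

$$
\Psi_{ijl}=\frac1\pi\sum_a\frac{Z_{ai}Z_{aj}Z_{al}}{z_av_a}. \tag{14}
$$

The matrices $\Psi^{(l)}\chi^{-1}$ commute and have $w$ distinct joint eigenvalues $t_a=(t_{a1},\dots,t_{aw})^T$. In terms of these,

$$
v_a^2=2\,t_a^T\chi^{-1}\mathbf n,\qquad Z_{ai}=t_{ai}\left(\frac{\pi v_a}{t_a^T\chi^{-1}t_a}\right)^{1/2},\qquad D_{ij}=2\sum_l\Psi_{ijl}(\chi^{-1}\mathbf n)_l. \tag{15}
$$

*Proof.* The function $-\min\mathcal Y/2\pi$ is a supremum of affine functions of the $\mu_i$, so it is convex. Use the minimizer at one point as a trial function at another. This shows that the numbers $-\sum_a\int b^{(i)}_a\varepsilon_a^-\,dk/2\pi$ form a subgradient.

Along the path in (13) this subgradient is $p$. A convex function of one variable is the integral of its subgradient, and $\min\mathcal Y=0$ in the vacuum. Therefore $\Psi=-\min\mathcal Y/2\pi$, whichever phases the path crosses.

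In $\Omega$ the subgradient is smooth, so it is the gradient, and

$$
\Psi_i=-\frac1{2\pi}\langle b^{(i)},\varepsilon^0\rangle,\qquad \Psi_{ij}=\frac1{2\pi}\langle b^{(i)},b^{(j)}\rangle.
$$

In the second formula the endpoint terms (9) vanish because $\varepsilon_a(\pm Q_a)=0$. Thus $\Psi_{ij}$ depends on the chemical potentials only through the Fermi points. By (9),

$$
\frac{\partial\Psi_{ij}}{\partial Q_a}=\frac{Z_{ai}Z_{aj}}\pi,
$$

and (12) gives (14).

Next, $n_i=\sum_j\Psi_{ij}=\langle b^{(i)},b\rangle/2\pi$. Equation (11) with $g=b^{(i)}$ and $h=2kb$ gives the Galilean relation $2\pi n_i=\sum_aZ_{ai}z_av_a$.

Set $t_{ai}=Z_{ai}/z_a$ and $\lambda_a=z_a^2/(\pi v_a)>0$. Since $\sum_it_{ai}=1$, we have

$$
\Psi_{ijl}=\sum_a\lambda_at_{ai}t_{aj}t_{al},\qquad \chi=\sum_a\lambda_at_at_a^T,\qquad \mathbf n=\tfrac12\sum_a\lambda_av_a^2t_a. \tag{16}
$$

By the lemma the $t_a$ form a basis. Hence $\chi$ is positive definite and $t_a^T\chi^{-1}t_b=\delta_{ab}/\lambda_a$. It follows that $\Psi^{(l)}\chi^{-1}t_a=t_{al}t_a$, which identifies the joint eigenvalues. Contracting (16) with $\chi^{-1}$ and comparing with (7) gives (15). ∎

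Equations (6), (7) and (15) express all the conformal dimensions and the $T^2$ term of the pressure through the zero-temperature equation of state. Formula (14) has the same form as the residue formulas of Whitham theory and matrix models [19].

The band curvatures follow as well. Let $1/m_a^*$ be the second derivative of the energy of branch $a$ with respect to momentum at its Fermi point. Then

$$
\frac1{m_a^*}=\frac{v_a}\pi\sum_iZ_{ai}\frac{\partial}{\partial n_i}\ln|v_a\det Z|. \tag{17}
$$

Indeed, (8) and (10) give

$$
\frac{\partial v_a}{\partial Q_a}=\frac{z_a}{m_a^*}-2v_a\mathcal R_{aa}(Q_a,-Q_a),\qquad \frac{\partial\ln|\det Z|}{\partial Q_a}=2\mathcal R_{aa}(Q_a,-Q_a),
$$

and (9) gives $\partial n_i/\partial Q_a=z_aZ_{ai}/\pi$. Eliminating $\mathcal R_{aa}$ proves (17), which extends the one-component relation of Ref. [15].

**The case $w=2$.** Put

$$
\psi_0=p_{\mu\mu},\qquad\psi_1=p_{\mu H},\qquad\psi_2=p_{HH},\qquad\psi_3=\partial_H^3\int_{-\infty}^\mu p(\mu',H)\,d\mu'.
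$$

Let $\tau_a=(t_{a1}-t_{a2})/2$, which is the magnetization per particle carried by mode $a$, and let $\delta=\tau_1-\tau_2\ne0$. Equation (16) becomes

$$
\psi_j=\sum_a\lambda_a\tau_a^j,\qquad n=\sum_a\nu_a,\qquad M=\sum_a\nu_a\tau_a,\qquad \nu_a=\tfrac12\lambda_av_a^2 .
$$

Hence $\tau_{1,2}$ are the roots of $\tau^2-\sigma_1\tau+\sigma_2=0$, where

$$
\sigma_1=\frac{\psi_0\psi_3-\psi_1\psi_2}{\mathcal J},\qquad\sigma_2=\frac{\psi_1\psi_3-\psi_2^2}{\mathcal J},\qquad\mathcal J=\psi_0\psi_2-\psi_1^2=\lambda_1\lambda_2\delta^2. \tag{18}
$$

The other parameters are

$$
v_1^2=\frac{2(M-\tau_2n)}{\psi_1-\tau_2\psi_0},\qquad\lambda_1=\frac{\psi_1-\tau_2\psi_0}{\tau_1-\tau_2},\qquad z_1^2=\pi\lambda_1v_1, \tag{19}
$$

and likewise with the two modes exchanged. The sixth number mentioned in the introduction is thus supplied by $\psi_3$.

Theorem 1 also constrains the equation of state itself. The commutation relations

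$$
\Psi^{(j)}\chi^{-1}\Psi^{(l)}=\Psi^{(l)}\chi^{-1}\Psi^{(j)}
$$

are the generalized Witten-Dijkgraaf-Verlinde-Verlinde (WDVV) equations [20]. They are nontrivial for $w\ge3$. For $w=2$ a fourth-order equation takes their place.

**Theorem 2.** For $w=2$ and every $c\ne0$, the function $\Psi(\mu,H)$ satisfies in $\Omega$

$$
(n\psi_1-M\psi_0)\big[\partial_H\psi_3-\partial_\mu(\sigma_1\psi_3-\sigma_2\psi_2)\big]
=\mathcal J\big[(M\sigma_1-2n\sigma_2)\,\partial_\mu\sigma_1+(n\sigma_1-2M)\,\partial_\mu\sigma_2\big], \tag{20}
$$

where $n=\Psi_{\mu\mu}$ and $M=\Psi_{\mu H}$.

*Proof.* Put $\nabla_a=\partial_H-\tau_a\partial_\mu$ and $\psi_4=\sum_a\lambda_a\tau_a^4=\sigma_1\psi_3-\sigma_2\psi_2$. Then

$$
\partial_H\psi_j-\partial_\mu\psi_{j+1}=\sum_a\big[(\nabla_a\lambda_a-\lambda_a\partial_\mu\tau_a)\,\tau_a^j+j\tau_a^{j-1}\lambda_a\nabla_a\tau_a\big].
$$

The left side vanishes for $j=0,1,2$. Call its value for $j=3$ $\Gamma$. Solving these four linear equations gives

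$$
\lambda_a\nabla_a\tau_a=\Gamma/\delta^2,\qquad\nabla_1\lambda_1-\lambda_1\partial_\mu\tau_1=-2\Gamma/\delta^3.
$$

We compute $\nabla_1\nu_1$ in two ways. First use $\nu_1=(M-\tau_2n)/\delta$, the identity $\nabla_1M=\tau_2\nabla_1n$, and $\nabla_1=\nabla_2-\delta\,\partial_\mu$. These give

$$
\nabla_1\nu_1=-\frac{\nu_1\nabla_1\tau_1+\nu_2\nabla_1\tau_2}{\delta}=-\frac{\Gamma(v_1^2+v_2^2)}{2\delta^3}+\nu_2\partial_\mu\tau_2.
$$

Second, (12) says that $(d\mu+\tau_1dH)/v_1=dQ_1$ is a closed form. Hence $\nabla_1\ln v_1=-\partial_\mu\tau_1$, and $\nu_1=\lambda_1v_1^2/2$ gives

$$
\nabla_1\nu_1=-\frac{\Gamma v_1^2}{\delta^3}-\nu_1\partial_\mu\tau_1.
$$

Equating the two results, we find

$$
\frac{\Gamma(v_2^2-v_1^2)}{2\delta^3}=\sum_a\nu_a\partial_\mu\tau_a .
$$

This becomes (20) on inserting

$$
n\psi_1-M\psi_0=\frac{\mathcal J(v_2^2-v_1^2)}{2\delta},\qquad\partial_\mu\tau_{1,2}=\pm\frac{\tau_{1,2}\,\partial_\mu\sigma_1-\partial_\mu\sigma_2}{\delta}.\qquad∎
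$$

## III. Spin Charge Separation for the Repulsive Fermi Gas

Let $w=2$ and $c>0$. At finite polarization, the $k_{F\uparrow}$ term of the spin-up Green function has $\Delta N=(1,0)$ and $d=(1/2,0)$. Equation (6) gives

$$
2\Delta_1^\pm=\frac1{16}\left[z_1(1+2\tau_1)\pm\frac{1-2\tau_2}{z_1(\tau_1-\tau_2)}\right]^2, \tag{21}
$$

and likewise for mode 2. With (18) and (19), this holds at every coupling and field in $\Omega$. The dimensions quoted in [8] are expansions to first order in $1/\gamma$ and in the field.

At $H=0$ the spin sea fills the real line. Eliminating it leaves a single sea $(-Q,Q)$, with $\varepsilon^0=k^2-\mu$ and kernel $K=R$. In the rest of this section the dressing and the pairing refer to this sea. Rules (8)–(12) still hold, and with $z=1^{\rm dr}(Q)$ they give

$$
2\pi n=z^2v_c,\qquad\frac{dn}{dQ}=\frac{z^2}\pi=\frac{2n}{v_c},\qquad v_c^2=2nE''(n), \tag{22}
$$

where $E$ is the ground-state energy density.

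The spin dressed energy and root density are $s*\mathcal P\varepsilon$ and $s*\mathcal P\rho$. The spin velocity is read from their tails at infinite rapidity [21]:

$$
v_s=\frac{\langle\sinh\alpha k,\,2k\rangle}{\langle\cosh\alpha k,\,1\rangle},\qquad\alpha=\frac\pi c. \tag{23}
$$

The zero-field Wilson ratio is $R_W=2v_c/(v_c+v_s)$ [21].

**Theorem 3.** For all $c>0$ and $n>0$, with the derivative taken at fixed $c$,

$$
v_c^2-v_s^2=\frac{2c}\pi\,\frac{d(nv_s)}{dn}. \tag{24}
$$

With $x=\pi v_c/(2c)$,

$$
\coth x-\frac1x<\frac{v_s}{v_c}<\frac{x}{1+\sqrt{1+x^2}}. \tag{25}
$$

As $\gamma$ goes from $0$ to $\infty$, $v_c/n$ increases strictly, $v_s/n$ decreases strictly, and $R_W$ increases strictly from 1 to 2.

*Proof. Step 1: the differential equation.* Write (23) as $v_s=Y/X$. Let $C$ and $S$ be the values at $Q$ of $(\cosh\alpha k)^{\rm dr}$ and $(\sinh\alpha k)^{\rm dr}$. Hyperbolic sources were used in a similar way in [17]. Rules (9) and (11) give

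$$
\frac{dX}{dQ}=2Cz,\qquad\frac{dY}{dQ}=2Szv_c,\qquad\alpha X=2Sz,\qquad\alpha Y+2X=2Czv_c.
$$

Eliminating $C$ and $S$ gives

$$
v_c\frac{dv_s}{dQ}=\alpha(v_c^2-v_s^2)-2v_s.
$$

By (22), $v_c\,d/dQ=2n\,d/dn$. This proves (24).

*Step 2: a bound on the growth of $z$.* Put $\eta=d\ln z^2/d\ln n$, so that $n\,dv_c/dn=(1-\eta)v_c$. Rules (8) and (10) give $dz/dQ=2\mathcal R(Q,-Q)z$. Hence

$$
\eta=2v_c\,\mathcal R(Q,-Q)>0.
$$

Thus $z$ increases with $n$, and $v_c/n$ decreases. Integrating $dn/dQ=z^2/\pi$ then gives $v_c\le2Q$, that is, $x\le\pi Q/c$.

The Neumann series gives $\mathcal R(k,k')\le\sum_{j\ge1}R^{*j}(k-k')=a_2(k-k')$. Insert this bound in the integral equation for $\mathcal R$, and use $a_2=R+R*a_2$. This yields

$$
\mathcal R(Q,-Q)\le a_2(2Q)-\int_0^\infty R(y)\,a_2(2Q+y)\,dy.
$$

Since $|a_2'/a_2|\le1/c$, we have $a_2(2Q+y)\ge e^{-y/c}a_2(2Q)$. By Parseval's identity and the inequality $(1+e^\omega)^{-1}\ge\frac12-\frac\omega4$ for $\omega\ge0$,

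$$
\int_0^\infty R(y)e^{-y/c}dy=\frac1\pi\int_0^\infty\frac{d\omega}{(1+e^\omega)(1+\omega^2)}\ge\frac1\pi\left(\frac{\arctan2}2-\frac{\ln5}8\right)>\frac19.
$$

Therefore $\mathcal R(Q,-Q)<\frac89a_2(2Q)$, and so $\eta<32x/[9(\pi^2+4x^2)]$. Using $x\sqrt{1+x^2}\le x^2+\frac12$, we obtain

$$
\eta\,\big(1+\sqrt{1+x^2}\big)<\frac{32x^2+32x+16}{9\pi^2+36x^2}<1. \tag{26}
$$

The last inequality is equivalent to $4(x-4)^2+9\pi^2-80>0$.

*Step 3: the upper bound.* Put $r=v_s/v_c>0$. By (24),

$$
G\equiv n^2\frac d{dn}\frac{v_s}n=\frac\alpha2(v_c^2-v_s^2)-2v_s=v_c\,[x(1-r^2)-2r].
$$

As $Q\to0$ we have $v_c\sim2Q$ and $v_s\sim2\alpha Q^2/3$. Hence $G>0$ at small $n$.

At a zero of $G$ we would have $n\,dv_s/dn=v_s$ and $r=x/(1+\sqrt{1+x^2})$. By (26) this implies

$$
n\frac{dG}{dn}=2v_c(r-x\eta)>0,
$$

which is impossible at a first zero. So $G>0$ for all $n$. This is the upper bound in (25), and it shows that $v_s/n$ increases with $n$.

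*Step 4: the lower bound.* Put $V=\alpha v_s/2$ and $F(x)=x\coth x-1$. They satisfy

$$
n\frac{dV}{dn}=x^2-V^2-V,\qquad xF'=x^2-F^2-F.
$$

Since $n\,dx/dn=(1-\eta)x$, the difference $W=V-F$ obeys

$$
\frac{d(nW)}{dn}=-(V+F)W+\eta\,xF'.
$$

The right side is positive wherever $W\le0$. If $W\le0$ at some density, then $nW$ is negative at all smaller densities and decreases as $n\downarrow0$. This contradicts $nW\to0$. Hence $W>0$, which is the lower bound.

Finally, $v_c/n$ and $v_s/n$ depend only on $\gamma=c/n$, so the monotonicity statements follow from Steps 2 and 3. Since $1\le z\le2$, the variable $x=\pi^2/(\gamma z^2)$ tends to $\infty$ as $\gamma\to0$ and to $0$ as $\gamma\to\infty$. By (25), $r$ tends to 1 and to 0 respectively. ∎

In particular, the splitting $v_c-v_s$ stays below its first-order value $2c/\pi$ at every coupling.

Equations (22) and (24) convert an expansion of the energy into an expansion of the spin velocity. With $\ell=\ln2$, the strong-coupling energy is [8]

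$$
E=\frac{\pi^2n^3}3\left[1-\frac{4\ell}\gamma+\frac{12\ell^2}{\gamma^2}-\frac{32\ell^3-\frac85\pi^2\zeta(3)}{\gamma^3}+\dots\right].
$$

Matching powers in (24) gives

$$
v_s=\frac{2\pi^3n}{3\gamma}\left[1-\frac{6\ell}\gamma+\frac{24\ell^2-\pi^4/15}{\gamma^2}-\frac{80\ell^3-4\pi^2\zeta(3)-\frac23\pi^4\ell}{\gamma^3}+\dots\right]. \tag{27}
$$

The first two terms agree with the independently derived velocity in [8].

At weak coupling, put $g=\gamma/\pi^2$. The asymptotic series of Ref. [22] gives $v_c^2=\pi^2n^2[1+2g-6\zeta(3)g^4+\dots]$. Formal substitution in (24) gives

$$
v_s\sim\pi n\left[1-g+\tfrac12g^2+\tfrac12g^3+\big(\tfrac78-3\zeta(3)\big)g^4+\dots\right]. \tag{28}
$$

## IV. FFLO Pairing Correlation and Quantum Criticality for the Attractive Fermi Gas

Let $w=2$ and $c<0$. The FFLO term of the pair correlation function has $\Delta N=(1,1)$ and $d=\pm(1/2,-1/2)$ [11]. At equal times it is proportional to $\cos[\pi(n_1-n_2)x]/|x|^{\theta_1+\theta_2}$, where $x$ is now the distance and $\theta_a=2\Delta_a^++2\Delta_a^-$. Equation (6) gives

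$$
\theta_1=2z_1^2\tau_1^2+\frac{2\tau_2^2}{z_1^2\delta^2},\qquad\theta_2=2z_2^2\tau_2^2+\frac{2\tau_1^2}{z_2^2\delta^2}. \tag{29}
$$

By (18) and (19), these exponents are explicit functionals of $p(\mu,H)$ throughout the FFLO phase. For infinitely strong attraction $(z_1,\tau_1)=(1,\frac12)$ and $(z_2,\tau_2)=(2,0)$. This gives the known values $\theta_1=\theta_2=\frac12$.

The compressibility is $\kappa=\psi_0=\lambda_1+\lambda_2$. The susceptibility at fixed density is $\chi_s=\mathcal J/\psi_0$, so that $\delta^2/\chi_s=1/\lambda_1+1/\lambda_2$. These are parallel and series rules of the kind found in [10], with the same two elements $\lambda_a$ in both. With the normalization of [8], the Wilson ratios are

$$
R_W^\kappa=\frac{\pi\psi_0}{v_1^{-1}+v_2^{-1}},\qquad R_W^\chi=\frac{4\pi\mathcal J}{\psi_0\,(v_1^{-1}+v_2^{-1})}. \tag{30}
$$

By (19), the velocities are no longer separate input to these ratios.

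As a check, consider strong attraction and put $k_u^2=\mu+H/2$ and $k_b^2=\mu+c^2/4$. First-order perturbation theory in (3) gives

$$
2\pi\Psi=\frac8{15}k_u^5+\frac{32}{15}k_b^5-\frac{32}{9\pi|c|}\big(2k_u^3k_b^3+k_b^6\big)+O(c^{-2}).
$$

Let $n_u$ and $n_b$ be the densities of unpaired fermions and of pairs. To this order (19) gives

$$
v_1=2\pi n_u\Big(1+\frac{8n_b}{|c|}\Big),\qquad v_2=\pi n_b\Big(1+\frac{4n_u+2n_b}{|c|}\Big).
$$

These agree with the sound velocities in [8].

We finally turn to the phase boundaries. In the fully paired and fully polarized phases, one sea is occupied and has sound velocity $v$, with $v^2=2n/\kappa$. The other branch $a$ is empty. Near $k=0$ its dispersion is $E_g+P^2/2m^*$, where $E_g=\varepsilon_a(0)$ and $dP=2\pi\rho_a\,dk$.

**Theorem 4.** For $w=2$ and either sign of $c$, in these one-sea phases,

$$
\frac1{m^*}=\frac{v^2\,\partial_\mu^2E_g-2\,\partial_\mu E_g}{(\partial_\mu E_g)^2}. \tag{31}
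$$

*Proof.* We have $2\pi\rho_a(k)=-\partial_\mu\varepsilon_a(k)$. It is positive, also at $k=0$, by the proof of the lemma. Let $b$ label the occupied sea, and put $\mathcal R^+=\mathcal R_{ab}(k,Q_b)+\mathcal R_{ab}(k,-Q_b)$.

Rule (10), applied to $\varepsilon'$, gives $\varepsilon_a''=4\pi\rho_a-\mathcal R^+z_bv$. Rule (8), with $\partial_\mu Q_b=1/v$, gives $2\pi\,\partial_\mu\rho_a=\mathcal R^+z_b/v$. Therefore

$$
\partial_k^2\varepsilon_a=v^2\partial_\mu^2\varepsilon_a-2\partial_\mu\varepsilon_a.
$$

Setting $k=0$ and dividing by $[2\pi\rho_a(0)]^2$ proves (31). ∎

Related identities express the absence of phonon backscattering from an integrable impurity [23], and determine the excitation spectrum of the Bose gas [16]. For the fully polarized repulsive gas, $v=2k_F$ and $\partial_\mu E_g=-(2/\pi)\arctan y$, with $y=2k_F/c$. Equation (31) then reproduces McGuire's mass [24],

$$
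\frac m{m^*}=\frac\pi2\,\frac{\arctan y-y/(1+y^2)}{\arctan^2y}.
$$

In the paired phase $E_g=[H_{c1}(\mu)-H]/2$, where $H_{c1}$ is the lower critical field. Hence

$$
m^*=\frac{(H_{c1}')^2}{2v^2H_{c1}''-4H_{c1}'}. \tag{32}
$$

At the onset of the FFLO phase, the singular part of the pressure has the free-fermion scaling form $-\sqrt{m^*/2\pi}\;T^{3/2}\,\mathrm{Li}_{3/2}(-e^{-E_g/T})$ [25]. By (32), its amplitude is fixed at every coupling by $v$ and by the slope and curvature of the phase boundary.

At $H=0$, the Luther-Emery spin velocity is defined by matching the pair-breaking threshold to $\sqrt{4E_g^2+v_s^2P^2}$ at small $P$. It was recently evaluated numerically [26]. Since $v_s^2=E_g/m^*$, equation (31) expresses it exactly through the gap and the charge velocity.

## V. Conclusion and Outlook

We have extended the relations of Lieb and Haldane to the polarized Yang-Gaudin gas and its $SU(w)$ generalization. The third derivatives of the integrated pressure determine the velocities, dressed charges and Drude matrix at every coupling. They therefore also determine the linear specific heat, the Wilson ratios and the correlation exponents. The integrated pressure satisfies the fourth-order equation (20) for two components and the WDVV equations for more. At zero field, the spin and charge velocities are linked by the first-order equation (24).

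Several directions remain open.

(a) In the local density approximation, a trapped cloud samples $\mu$ at fixed $H$, from the vacuum to the trap centre. This is the path in (13). Density profiles such as those of Ref. [27] thus contain the FFLO exponent in principle, although extracting third derivatives will be demanding. Relations (24) and (25) involve the velocities probed by Bragg spectroscopy [28].

(b) The derivation of (14) uses only a positive symmetric operator $A$ and a Galilean bare energy. We expect it to extend to other nested models, such as the Bose-Fermi mixture [14]. The residual of (20) may be a useful equilibrium measure of integrability breaking.

(c) It would be interesting to determine which boundary data select the Yang-Gaudin pressure among the solutions of (20), and to express the higher low-temperature coefficients through $\Psi$.

## References

[1] H. Bethe, Z. Phys. **71**, 205 (1931).

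[2] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); E. H. Lieb, Phys. Rev. **130**, 1616 (1963).

[3] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981).

[4] C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967); M. Gaudin, Phys. Lett. A **24**, 55 (1967).

[5] B. Sutherland, Phys. Rev. Lett. **20**, 98 (1968); M. Takahashi, Prog. Theor. Phys. **44**, 899 (1970).

[6] C. K. Lai, Phys. Rev. Lett. **26**, 1472 (1971); M. Takahashi, Prog. Theor. Phys. **46**, 1388 (1971); P. Schlottmann, J. Phys.: Condens. Matter **5**, 5869 (1993); J. Y. Lee, X.-W. Guan and M. T. Batchelor, arXiv:1011.0128.

[7] A. G. Izergin, V. E. Korepin and N. Yu. Reshetikhin, J. Phys. A **22**, 2615 (1989); F. Woynarovich, J. Phys. A **22**, 4243 (1989); H. Frahm and V. E. Korepin, Phys. Rev. B **42**, 10553 (1990); **43**, 5653 (1991).

[8] X.-W. Guan and H.-Q. Lin, *Yang-Gaudin model: A paradigm of many-body physics*, arXiv:2308.06722.

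[9] F. He *et al.*, Phys. Rev. Lett. **125**, 190401 (2020).

[10] X.-W. Guan *et al.*, Phys. Rev. Lett. **111**, 130401 (2013); Y.-C. Yu *et al.*, Phys. Rev. B **94**, 195129 (2016).

[11] E. Zhao and W. V. Liu, Phys. Rev. A **78**, 063605 (2008); J. Y. Lee and X.-W. Guan, Nucl. Phys. B **853**, 125 (2011).

[12] H.-Y. Cui *et al.*, arXiv:2603.13958.

[13] Z.-Y. Liu *et al.*, arXiv:2602.22009; X. Yin *et al.*, arXiv:2610.11137.

[14] S. Chandak, A. Petković and Z. Ristivojevic, arXiv:2611.32804.

[15] K. A. Matveev and M. Pustilnik, arXiv:1606.05553.

[16] A. Petković and Z. Ristivojevic, arXiv:1710.06348; Z. Ristivojevic, arXiv:2109.15028 and arXiv:2212.07480.

[17] Z. Bajnok, J. Balog, Á. Hegedűs and I. Vona, Phys. Lett. B **844**, 138073 (2023).

[18] N. A. Nekrasov and S. L. Shatashvili, arXiv:0908.4052.

[19] B. Dubrovin, arXiv:hep-th/9209040; I. M. Krichever, Commun. Pure Appl. Math. **47**, 437 (1994); L. Chekhov, A. Marshakov, A. Mironov and D. Vasiliev, Phys. Lett. B **562**, 323 (2003).

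[20] A. Marshakov, A. Mironov and A. Morozov, Phys. Lett. B **389**, 43 (1996).

[21] C. F. Coll, Phys. Rev. B **9**, 2150 (1974); H. J. Schulz, Int. J. Mod. Phys. B **5**, 57 (1991).

[22] M. Mariño and T. Reis, arXiv:1905.09575.

[23] M. Schecter, D. M. Gangardt and A. Kamenev, Ann. Phys. **327**, 639 (2012); A. S. Campbell and D. M. Gangardt, arXiv:1701.00810.

[24] J. B. McGuire, J. Math. Phys. **6**, 432 (1965).

[25] X.-W. Guan and T.-L. Ho, Phys. Rev. A **84**, 023616 (2011).

[26] H.-Y. Cui *et al.*, arXiv:2610.27823.

[27] Y. Liao *et al.*, Nature **467**, 567 (2010).

[28] R. Senaratne *et al.*, Science **376**, 1305 (2022).
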